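\documentclass[reqno,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\title{A maximum principle proof of long-time existence\\ for Harmonic Ricci Flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\scal}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\na}{\nabla}
\newcommand{\pt}{\partial_t}
\newcommand{\ho}{\mathring{h}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Buzano and Rupflin showed that Harmonic Ricci Flow on a surface of positive genus stays smooth while its energy density is bounded, and hence for all time if the coupling constant is large. We give a short proof by the scalar maximum principle, in which the curvature is compared with the divergence of a vector field solving a linear heat equation. The proof applies to every closed surface, including the sphere.
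\end{abstract}

\section{Introduction and Results}

Harmonic Ricci Flow evolves a Riemannian metric by Ricci Flow and a map by Harmonic Map Heat Flow, with the map acting as a source term for the metric. It was defined by M\"uller \cite{M12}, the case of real-valued maps being due to List \cite{List}. For two-dimensional domains, the basic long-time existence theorem was proved by Buzano and Rupflin \cite{BR}. The purpose of this article is to give an elementary proof of their theorem.

Throughout, $M$ is a closed connected surface, $(N,g_N)$ is a closed Riemannian manifold, and the coupling function $\alpha:[0,\infty)\to(0,\infty)$ is smooth. The volume preserving Harmonic Ricci Flow for metrics $g(t)$ on $M$ and maps $\phi(t):M\to N$ is the system
\begin{equation}\label{eq.flow}
\left\{\begin{aligned}
\pt g&=-2\Ric+2\alpha\, d\phi\otimes d\phi+rg,\\
\pt\phi&=\tau,
\end{aligned}\right.
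\qquad r(t):=\fint_M\big(R-\alpha\abs{d\phi}^2\big)\,d\mu .
\end{equation}
Here $\tau=\tr\na d\phi$ is the tension field, $d\phi\otimes d\phi=\phi^*g_N$, and the scalar curvature $R$ is twice the Gauss curvature $K$. All norms and operators refer to $g(t)$.

\begin{thm}\label{thm.long}
Suppose that for every $t\geq0$, all sectional curvatures of $N$ are at most $\alpha(t)$. Then every smooth solution of \eqref{eq.flow} extends smoothly to all times $t\geq 0$.
\end{thm}

The hypothesis serves only to bound the energy density. For arbitrary coupling functions, finite time singularities have the following description.

\begin{thm}\label{thm.blowup}
If the maximal existence time $T$ of a smooth solution of \eqref{eq.flow} is finite, then
\begin{equation*}
\limsup_{t\nearrow T}\max_M\abs{K}=\infty\qquad\text{and}\qquad\limsup_{t\nearrow T}\max_M\tfrac12\abs{d\phi}^2=\infty .
\end{equation*}
\end{thm}

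These statements contain Theorems 1.1 and 1.2 of \cite{BR}. There, $M$ is oriented and of positive genus, and for the first theorem $\inf\alpha$ has to exceed twice the largest sectional curvature of $N$. The better constant above is only a matter of bookkeeping in the Bochner formula. That the sphere can be included is due to the method.

The proof in \cite{BR} uses uniformisation to split the flow into a conformal factor, a family of diffeomorphisms and a curve in Teichm\"uller space. The curve is controlled by estimates of Rupflin and Topping. The conformal factor is controlled, following Struwe \cite{Struwe}, through the Liouville energy, the Moser--Trudinger inequality, $H^2$-estimates, and $L^p$ and Schauder theory. Schiemanowski \cite{Sch} later obtained integral blow-up criteria from the same splitting. For real-valued maps, Lott and Sesum \cite{LS}, building on \cite{List}, had excluded singularities in positive genus by a blow-up argument. That route rests on Perelman-type non-collapsing, a compactness theorem and the classification of two-dimensional $\kappa$-solutions. Guo and Wang \cite{GW} have recently extended the estimates of \cite{LS} to closed one-forms on the torus. None of these tools is needed here.

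As in \cite{BR}, the heart of the matter is the following estimate.

\begin{prop}\label{prop.main}
Let $(g,\phi)$ be a smooth solution of \eqref{eq.flow} on $[0,T)$, with $T<\infty$. If $\abs{d\phi}$ is bounded on $M\times[0,T)$, then so is $\abs R$.
\end{prop}

Our model is Hamilton's argument for Ricci Flow on surfaces \cite{H88}, see also \cite[Chapter 5]{CK}. He solves $\Delta f=R-\bar R$, where $\bar R$ is the mean of $R$, and applies the maximum principle to $R+\abs{\na f}^2$. For the coupled flow, the equation for $R$ contains an additional term $\Div Y$, where $Y$ is bilinear in $d\phi$ and $\na d\phi$. The equation for $f$ then contains the nonlocal term $\Delta^{-1}\Div Y$, and the argument breaks down.

We therefore replace $\na f$ by a vector field $V$ which \emph{need not be a gradient}, and let $V$ solve a linear heat equation with source $Y$. The term $\Div Y$ then drops out of the equation for $R-\Div V$, and we obtain $R\leq\Div V+C$. This one-sided bound is all that Hamilton's argument requires, and the maximum principle applies to
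\begin{equation*}
R-\alpha\abs{d\phi}^2+2\abs{V}^2+A\abs{d\phi}^2
\end{equation*}
for a large constant $A$.

The equation for $V$ is an inhomogeneous version of the Hodge heat equation, which Ilmanen and Knopf \cite{IK} used along Ricci Flow. Its solutions were recently combined with the scalar curvature, through their norm and divergence, by Huang and Peng \cite{HP} in order to prove entropy monotonicity on complete Ricci flows. The torsion potential of Streets \cite{Streets} for pluriclosed flow is similar in spirit.

In Section \ref{sec.evol} we derive the evolution equations, and in Section \ref{sec.potential} we prove Proposition \ref{prop.main}. Section \ref{sec.higher} contains the routine derivative estimates and the proofs of the two theorems.

\begin{remark}
Apart from standard Riemannian identities and the maximum principle, we use the solvability of the Poisson equation and of linear heat equations on a closed manifold, and short-time existence for \eqref{eq.flow} from smooth initial data. The latter is obtained by DeTurck's trick as in \cite[Section 4]{M12}. The normalising term does not interfere with this, since by Gauss--Bonnet it is of lower order.
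\end{remark}

\section{Evolution of the curvature and the energy density}\label{sec.evol}

From now on, $(g,\phi)$ is a smooth solution of \eqref{eq.flow} on $[0,T)$, with $T<\infty$. We write $C$ for positive constants which may depend on the solution, on $T$ and on any bounds that have been assumed, but not on the point of $M\times[0,T)$. In particular, $\alpha+\alpha^{-1}+\abs{\dot\alpha}\leq C$.

Let $\Box=\pt-\Delta$, where $\Delta=\tr\na^2$. We use the maximum principle for smooth functions $f$ on $M\times[t_0,T)$ in two forms. If $\Box f\leq C_1f+C_2$ with constants $C_1,C_2$, then $f$ is bounded above. If $f(t_0)\leq0$ and $\Box f\leq af$ for a smooth function $a$, then $f\leq0$. The second form needs no bound on $a$ near $T$, because it can be applied on compact subintervals.

Set
\begin{equation*}
h=d\phi\otimes d\phi,\qquad \ho=h-\tfrac12\abs{d\phi}^2g,\qquad S=R-\alpha\abs{d\phi}^2 .
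\end{equation*}
As $\Ric=\frac12Rg$, we have
\begin{equation}\label{eq.g}
\pt g=(r-R)g+2\alpha h=(r-S)g+2\alpha\ho,\qquad \pt\, d\mu=(r-S)\,d\mu .
\end{equation}
The area is thus constant, and by Gauss--Bonnet so is $\bar R=\fint_MR\,d\mu$. Identifying one-forms with vector fields, we also set
\begin{equation*}
Y=2\alpha\scal{\tau,d\phi}-\alpha\na\abs{d\phi}^2 .
\end{equation*}
Finally, let $Q=\scal{\Rm^N(\phi_1,\phi_2)\phi_2,\phi_1}$, where $\phi_i=d\phi(e_i)$ for an orthonormal basis $e_1,e_2$. Where $d\phi$ has rank two, $Q$ is $\det_g h$ times the sectional curvature of the image of $d\phi$. Elsewhere $Q=0$.

The following formulas are two-dimensional, normalised versions of those in \cite{List,M12}. It will be important to have \eqref{eq.R} in divergence form.

\begin{lemma}\label{lem.evol}
The function $r$ is bounded on $[0,T)$, and
\begin{align}
\Box\abs{d\phi}^2&=-2\abs{\na d\phi}^2-2\alpha\abs h^2+4Q-r\abs{d\phi}^2,\label{eq.e}\\
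\Box R&=(S-r)R+\Div Y,\label{eq.R}\\
\Box S&=(S-r)S+2\alpha^2\abs{\ho}^2+2\alpha\abs\tau^2-\dot\alpha\abs{d\phi}^2.\label{eq.S}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $\abs{d\phi}^2=g^{ij}h_{ij}$ gives
\begin{equation}\label{eq.dte}
\pt\abs{d\phi}^2=2\scal{\na\tau,d\phi}-\scal{\pt g,h},
\end{equation}
where, by \eqref{eq.g},
\begin{equation}\label{eq.gh}
\scal{\pt g,h}=(r-R)\abs{d\phi}^2+2\alpha\abs h^2=(r-S)\abs{d\phi}^2+2\alpha\abs{\ho}^2 .
\end{equation}
We obtain \eqref{eq.e} by subtracting the Bochner formula
\begin{equation*}
\Delta\abs{d\phi}^2=2\abs{\na d\phi}^2+2\scal{\na\tau,d\phi}+R\abs{d\phi}^2-4Q .
\end{equation*}
Integrating \eqref{eq.dte} instead, we find
\begin{equation*}
\frac{d}{dt}\int_M\abs{d\phi}^2d\mu=-2\int_M\big(\abs\tau^2+\alpha\abs{\ho}^2\big)\,d\mu\leq0,
\end{equation*}
so $r=\bar R-\alpha\fint_M\abs{d\phi}^2d\mu$ is bounded.

The first variation of the scalar curvature of a surface is
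\begin{equation*}
\pt R=\Div\big(\Div\pt g-\na\tr\pt g\big)-\tfrac12R\tr\pt g .
\end{equation*}
We have $\tr\pt g=2(r-S)$ and $\Div\ho=\scal{\tau,d\phi}$. By \eqref{eq.g}, the expression in brackets therefore equals $\na S+2\alpha\scal{\tau,d\phi}=\na R+Y$. This proves \eqref{eq.R}.

Lastly, \eqref{eq.dte} shows that
\begin{equation*}
\Div Y=2\alpha\abs\tau^2+2\alpha\scal{\na\tau,d\phi}-\alpha\Delta\abs{d\phi}^2
=2\alpha\abs\tau^2+\alpha\Box\abs{d\phi}^2+\alpha\scal{\pt g,h}.
\end{equation*}
Inserting this into \eqref{eq.R} and using the second expression in \eqref{eq.gh} gives \eqref{eq.S}.
\end{proof}

As in \cite[Section 5]{M12}, equation \eqref{eq.S} yields a lower bound.

\begin{lemma}\label{lem.lower}
If one of the functions $\abs{d\phi}^2$ and $R$ is bounded above on $M\times[0,T)$, then $S\geq-C$.
\end{lemma}

\begin{proof}
In either case $\abs{d\phi}^2=(R-S)/\alpha\leq C(1+\abs S)$. Hence \eqref{eq.S} implies $\Box S\geq S^2-C\abs S-C\geq-C$, and we apply the maximum principle to $-S$.
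\end{proof}

\section{A vector potential for the curvature}\label{sec.potential}

\subsection{Bounding the curvature by a divergence}

The next lemma does not require a bound on the energy density.

\begin{lemma}\label{lem.V}
There are a time $t_0\in[0,T)$ and a smooth family of vector fields $V(t)$, $t\in[t_0,T)$, such that
\begin{align}
R&\leq\Div V+C,\label{est.div}\\
\Box\abs V^2&\leq-(\Div V)^2+C\abs V^2+\abs Y^2.\label{est.V}
\end{align}
\end{lemma}

\begin{proof}
We first choose $t_0$ and a bounded smooth function $c(t)\geq0$ on $[t_0,T)$ with
\begin{equation}\label{eq.c}
c(t_0)\geq\bar R,\qquad \dot c\geq c\,(c-r).
\end{equation}
If $\bar R\leq0$, which covers all surfaces considered in \cite{BR}, we take $t_0=0$ and $c\equiv0$. If $\bar R>0$, we take $c(t)=\bar R+(t-t_0)/(T-t_0)$. Then $c(c-r)\leq(\bar R+1)(\bar R+1+\sup\abs r)$ for every choice of $t_0$, while $\dot c=1/(T-t_0)$. So \eqref{eq.c} holds once $t_0$ is close enough to $T$.

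Solve $\Delta f=R-\bar R$ at the single time $t_0$, and let $V$ be the vector field solving
\begin{equation}\label{eq.V}
\pt V=\Delta V-\tfrac12RV+(S-r+c)V+Y,\qquad V(t_0)=\na f .
\end{equation}
This is a linear heat equation with smooth coefficients, so $V$ exists and is smooth on $M\times[t_0,T)$.

The divergence commutes with the Hodge Laplacian, which on a surface means that $\Div(\Delta V-\frac12RV)=\Delta\Div V$. Moreover, the formula for $\pt\,d\mu$ in \eqref{eq.g} gives $\pt\Div V=\Div\pt V-\scal{\na S,V}$. When we take the divergence of \eqref{eq.V}, the two terms containing $\na S$ cancel, leaving
\begin{equation*}
\Box\Div V=(S-r+c)\Div V+\Div Y .
\end{equation*}
We subtract this from \eqref{eq.R}. For $w=R-\Div V-c$, the result is
\begin{equation*}
\Box w=(S-r+c)\,w+c\,\big(c-r-\alpha\abs{d\phi}^2\big)-\dot c\;\leq\;(S-r+c)\,w,
\end{equation*}
by \eqref{eq.c}. Since $w(t_0)=\bar R-c(t_0)\leq0$, the maximum principle gives $w\leq0$. This proves \eqref{est.div}.

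Next, \eqref{eq.g} and \eqref{eq.V} give
\begin{align*}
\Box\abs V^2&=-2\abs{\na V}^2+2\scal{\Box V,V}+(\pt g)(V,V)\\
&=-2\abs{\na V}^2+\big(2S-2R+2c-r\big)\abs V^2+2\alpha\abs{d\phi(V)}^2+2\scal{Y,V}\\
&\leq-2\abs{\na V}^2+(2c-r)\abs V^2+2\scal{Y,V}.
\end{align*}
The curvature has disappeared in the last line because $S-R=-\alpha\abs{d\phi}^2$. As $c$ and $r$ are bounded and $(\Div V)^2\leq2\abs{\na V}^2$, we obtain \eqref{est.V}.
\end{proof}

\subsection{The curvature bound}

\begin{proof}[Proof of Proposition \ref{prop.main}]
Let $t_0$ and $V$ be as in Lemma \ref{lem.V}. It suffices to bound $\abs R$ for $t\in[t_0,T)$. By Lemma \ref{lem.lower} and \eqref{est.div},
\begin{equation*}
-C\leq S\leq R\leq\Div V+C .
\end{equation*}
Hence $\abs S\leq\abs{\Div V}+C$, and so $(S-r)S\leq2(\Div V)^2+C$. Since $\abs{d\phi}$ is bounded, $\abs h$ and $\abs Q$ are bounded and $\abs\tau+\abs Y\leq C\abs{\na d\phi}$. Thus \eqref{eq.S}, \eqref{est.V} and \eqref{eq.e} yield
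\begin{align*}
\Box S&\leq2(\Div V)^2+C\abs{\na d\phi}^2+C,\\
\Box\abs V^2&\leq-(\Div V)^2+C\abs{\na d\phi}^2+C\abs V^2,\\
\Box\abs{d\phi}^2&\leq-2\abs{\na d\phi}^2+C .
\end{align*}
For a sufficiently large constant $A>0$, the function $F=S+2\abs V^2+A\abs{d\phi}^2$ therefore satisfies
\begin{equation*}
\Box F\leq C\abs V^2+C .
\end{equation*}
Since $2\abs V^2\leq F-S\leq F+C$, the maximum principle shows that $F$ is bounded above. So $-C\leq S\leq F\leq C$, and $R=S+\alpha\abs{d\phi}^2$ is bounded.
\end{proof}

\section{Higher regularity and proofs of the main results}\label{sec.higher}

\subsection{Derivative estimates}

The following extension criterion is standard, compare \cite[Section 6]{M12}. We include the argument so as to cover the normalised flow with an arbitrary coupling function.

\begin{lemma}\label{lem.extend}
If $\abs R$ and $\abs{d\phi}$ are bounded on $M\times[0,T)$, then the solution extends smoothly beyond $T$.
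\end{lemma}

\begin{proof}
Give $\na^jR$ the weight $j+2$ and $\na^jd\phi$ the weight $j+1$. For $m\geq2$, collect the two tensors of weight $m$ in
\begin{equation*}
W_m=(\na^{m-2}R,\na^{m-1}d\phi),\qquad\text{so that}\quad\na W_m=W_{m+1}.
\end{equation*}
Let $P_m$ stand for any finite sum of contracted products of the tensors $\na^jR$ and $\na^jd\phi$, each product having total weight at most $m$. As coefficients we allow bounded functions of $t$, as well as $\Rm^N$ and its covariant derivatives evaluated at $\phi$. Then $\na P_m=P_{m+1}$.

Let $\Omega$ stand for curvature terms of $TM$ and $\phi^*TN$, that is, for combinations of $R$ and $\Rm^N*d\phi*d\phi$. These are bounded and of type $P_2$. Time derivatives in $\phi^*TN$ are taken covariantly. The commutator $[\pt,\na]$ then involves only $\na\pt g$ and $\Rm^N*\tau*d\phi$, which are of type $P_3$. The Ricci identities thus give, for any tensor $B$,
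\begin{equation*}
\Box\, d\phi=\Omega*d\phi,\qquad \Box\na B=\na\Box B+\Omega*\na B+P_3*B .
\end{equation*}
From this and from \eqref{eq.e} and \eqref{eq.S}, we get
\begin{equation}\label{eq.W2}
\Box\na d\phi=\Omega*\na d\phi+P_3*d\phi,\qquad\Box R=\textstyle\sum P_2*P_2 .
\end{equation}
By repeated differentiation, $\Box W_m$ is of type $P_{m+2}$, and each individual factor in it has weight at most $m+1$.

We now bound $W_m$ by induction on $m\geq2$. Assuming that all tensors of weight less than $m$ are bounded, we claim that
\begin{equation}\label{est.Wm}
\scal{\Box W_m,W_m}\leq C\big(1+\abs{W_m}^2+\abs{W_m}\abs{W_{m+1}}\big).
\end{equation}
For $m=2$, \eqref{eq.W2} gives $\abs{\Box\na d\phi}\leq C(1+\abs{W_2}+\abs{W_3})$ and, as $R$ is bounded, $\abs{R\,\Box R}\leq C(1+\abs{W_2}^2)$. For $m\geq3$ we have $2m>m+2$, so each product in $\Box W_m$ has at most one factor of weight $m$ or $m+1$, and $\abs{\Box W_m}\leq C(1+\abs{W_m}+\abs{W_{m+1}})$. In both cases \eqref{est.Wm} follows. Since $\pt g$ is bounded, we conclude that
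\begin{equation*}
\Box\abs{W_m}^2\leq-2\abs{W_{m+1}}^2+C\big(1+\abs{W_m}^2+\abs{W_m}\abs{W_{m+1}}\big)\leq C\big(1+\abs{W_m}^2\big).
\end{equation*}
The maximum principle bounds $W_m$, which completes the induction.

Hence $\pt g$, $\pt\phi$ and all their covariant derivatives are bounded. Integrating in time, as in \cite[Section 14]{H82}, shows that the metrics $g(t)$ are uniformly equivalent and that $(g(t),\phi(t))$ converges in $C^\infty$ to a smooth metric and a smooth map as $t\nearrow T$. We restart the flow from this limit by short-time existence. The resulting solution is smooth across $T$, because \eqref{eq.flow} expresses time derivatives in terms of spatial ones.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm.blowup}]
If $\abs{d\phi}$ were bounded on $M\times[0,T)$, then $\abs R$ would be bounded by Proposition \ref{prop.main}. If $\abs R$ were bounded, then $\abs{d\phi}^2=(R-S)/\alpha$ would be bounded by Lemma \ref{lem.lower}. In either case, Lemma \ref{lem.extend} contradicts the maximality of $T$. So both quantities are unbounded as $t\nearrow T$.
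\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.long}]
Suppose that the maximal existence time $T$ is finite. Let $\lambda_1,\lambda_2\geq0$ be the eigenvalues of $h$ with respect to $g$. By the assumption on the curvature of $N$,
\begin{equation*}
4Q\leq4\alpha\lambda_1\lambda_2\leq2\alpha(\lambda_1^2+\lambda_2^2)=2\alpha\abs h^2 .
\end{equation*}
Lemma \ref{lem.evol} then gives $\Box\abs{d\phi}^2\leq-r\abs{d\phi}^2\leq C\abs{d\phi}^2$. Thus $\abs{d\phi}$ is bounded on $M\times[0,T)$, in contradiction to Theorem \ref{thm.blowup}.
\end{proof}

\end{document}
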